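\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hn}{\mathbb H^n}
\newcommand{\hd}{\mathbb H^2}
\newcommand{\Ex}{\mathcal E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}

\title{A Schoen theorem for minimal hypersurfaces in $\mathbb H^n\times\mathbb R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider complete connected minimal hypersurfaces immersed in $\hn\times\R$,
$n\geq2$, with two ends, each asymptotic to a vertical hyperplane. We prove that
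they are embedded, diffeomorphic to $\mathbb S^{n-1}\times\R$ and invariant under
$O(n-1)\times\Z_2\times\Z_2$. We also determine which pairs of hyperplanes occur:
exactly those whose distance lies in an explicit interval $(0,d_n)$. For $n=2$ the
surface is determined by its two planes, and we recover the theorem of Hauswirth,
Nelli, Sa Earp and Toubiana.
\end{abstract}

\maketitle

\section{Introduction}

R. Schoen \cite{Sch} showed that a complete connected minimal hypersurface of
$\R^{n+1}$ which is regular at infinity and has two ends is a catenoid. His theorem
holds in every dimension.

In $\hd\times\R$, J. Pyo \cite{Pyo} and F. Morabito and M. Rodr\'iguez \cite{MR}
found a family of embedded minimal annuli, the \emph{horizontal catenoids}, whose
ends approach two vertical planes. The distance between the planes takes every value
in $(0,2\log(1+\sqrt2))$, see \cite[Section 2]{MMR}. L. Hauswirth, B. Nelli,
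R. Sa Earp and E. Toubiana \cite{HNST} proved that these are the only complete
connected minimal surfaces with nonzero finite total curvature and two ends
asymptotic to vertical planes. The finiteness of the total curvature was later
deduced from the asymptotic behavior in \cite{HMR}, and more general embedded ends
are studied in \cite{CR}.

These works use the Hopf differential and conjugate surfaces, which have no
counterpart in higher dimensions. In $\hn\times\R$ there is a Schoen theorem for
\emph{horizontal} ends \cite{NST}, which characterizes the rotational catenoids of
\cite{BS}. For vertical ends and $n\geq3$ we know of no earlier rigidity theorem and
of no earlier construction. We provide both.

A \emph{vertical hyperplane} is a product $\Pi\times\R$, where $\Pi\subset\hn$ is a
totally geodesic hyperplane. We call \emph{horizontal catenoid} a properly embedded
minimal hypersurface of $\hn\times\R$ with the following properties.
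\begin{itemize}
\item It is diffeomorphic to $\mathbb S^{n-1}\times\R$, and its ends are asymptotic
to two vertical hyperplanes at positive distance.
\item It is invariant under the group $O(n-1)$ fixing their common perpendicular,
under the reflection which exchanges them, and under the reflection in a horizontal
slice.
\item Each mirror of these symmetries cuts it into two graphs.
\end{itemize}
Set $\Phi(r)=\sinh^{n-2}r\,\cosh r$ and
\begin{equation}\label{dn}
d_n=\max_{c>0}\ \frac2c\int_0^\infty
\Big(\Phi-\sqrt{(\Phi^2-c^2)^+}\Big)\frac{dr}{\cosh r}.
\end{equation}

\medskip
\noindent{\bf Main Theorem.} {\em Let $n\geq2$.
\begin{enumerate}
\item A complete connected minimal hypersurface immersed in $\hn\times\R$ with two
ends, each asymptotic to a vertical hyperplane, is a horizontal catenoid.
\item Two vertical hyperplanes at distance $d$ are the asymptotic hyperplanes of a
horizontal catenoid if and only if $0<d<d_n$.
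\item For $n=2$ this catenoid is unique up to vertical translation, so it is the
surface of Pyo and Morabito--Rodr\'iguez.
\end{enumerate}}
\medskip

Nothing is assumed about the total curvature, the topology or the embeddedness of
the hypersurface. The case $n=2$ contains the theorem of \cite{HNST}, see Remark
\ref{R.def}. In that case the existence in (2) is the known result recalled above.

The number $d_n$ has a geometric meaning. It is the only distance at which two
hyperplanes of $\hn$ have the same renormalized area as a catenoid of $\hn$
asymptotic to them. One has $d_2=2\log(1+\sqrt2)$ and, numerically,
$d_3\approx0.877$. For $n=3$ this comparison of areas is studied in \cite{Wa}.

One question is left open. For $n\geq3$ we do \emph{not} prove that there is only
one horizontal catenoid for each $d$. Our proof of (3) uses the topology of the
plane.

The symmetries come from Alexandrov reflection, in a form adapted from \cite{Sch}
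and \cite{KKS}, with the treatment of infinity of \cite{GNN} in the vertical
direction. The bound $d<d_n$ comes from the vertical flux, which forces the middle
section to have the same renormalized area as the two hyperplanes. The examples are
limits of mountain pass solutions given by \cite{DR}. The main difficulty is to show
that their necks neither pinch nor become infinitely long. The proof of (3) is in
the spirit of the nodal domain arguments of \cite{DGP}.

\medskip

Section \ref{S.ends} contains the tools concerning ends and reflections. In Section
\ref{S.rigid} we prove (1), (3) and the necessity in (2). The examples are
constructed in Section \ref{S.exist}. The Appendix treats the catenoids of $\hn$.

\section{Minimal ends asymptotic to a vertical hyperplane}\label{S.ends}

We use the hyperboloid model
\[
\hn=\{x=(x_0,x',x_n)\mid x_0=\sqrt{1+|x'|^2+x_n^2}\},\qquad x'=(x_1,\dots,x_{n-1}),
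\]
with origin $o=(1,0,\dots,0)$, and we write $t$ for the height. A \emph{linear
function} is the restriction of a linear form in $x$. The hyperbolic sine of the
signed distance to a hyperplane is a linear function, which we call the
\emph{defining function} of the hyperplane.

Let $\Sigma$ be minimal with unit normal $N$, and set
$\nu=\langle N,\partial_t\rangle$. The Hessian of a linear function $\ell$ on $\hn$
is $\ell$ times the metric. Hence, on $\Sigma$,
\begin{equation}\label{lap}
\Delta t=0,\qquad \Delta\ell=(n-1+\nu^2)\,\ell,\qquad
\Delta x_0^{1-n}\leq(n-1+\nu^2)\,x_0^{1-n}.
\end{equation}
The inequality follows from the equation for $x_0$ and from $|\nabla x_0|\leq x_0$.

Minimal hypersurfaces are analytic. So two connected properly immersed ones which
share an open piece have the same image. Likewise, if one of them contains an open
piece of a complete connected totally geodesic submanifold, it contains all of it.

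\begin{definition}
An end is \emph{asymptotic} to the vertical hyperplane $P$ if it is represented by
the normal graph of a function $v$, defined on the complement of a compact subset of
$P$, such that $|v|+|\nabla v|\to0$ at infinity.
\end{definition}

\begin{remark}\label{R.def}
Suppose only that a proper end has bounded second fundamental form and that its
distance to $P$ tends to zero. Then its tangent spaces become parallel to $P$, so it
is a covering of the complement of a large ball of $P$. This covering has one sheet
if $n\geq3$, or if the end is embedded. The ends considered in \cite{HNST} are shown
there to be proper and embedded, with curvature tending to zero. They are therefore
asymptotic to a plane in our sense.
\end{remark}

In the rest of this section $\Sigma$ is a complete connected immersed minimal
hypersurface with finitely many ends, asymptotic to vertical hyperplanes
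$\Pi_i\times\R$. In particular $\Sigma$ is proper.

\begin{lemma}\label{L.hull}
{\rm(1)} A linear function which is nonnegative on every $\Pi_i$ is either positive
or identically zero on $\Sigma$.

{\rm(2)} On each end, $|v|+|\nabla v|\leq Cx_0^{1-n}$.
\end{lemma}

\begin{proof}
A point of an end has horizontal component $(\cosh v)\,y+(\sinh v)\,e$, where
$y\in\Pi_i$ and the vector $e$ is fixed. So the function in (1) has nonnegative
lower limit at infinity, and (1) follows from \eqref{lap} and the strong maximum
principle.

Let $\ell$ define $\Pi_i$. The functions $\pm\ell-Cx_0^{1-n}$ are subsolutions of
$\Delta-(n-1+\nu^2)$. If $C$ is large they are negative on the boundary of the end,
and their upper limit at infinity is at most zero. Hence $|\ell|\leq Cx_0^{1-n}$.
Schauder estimates give the bound on $\nabla v$.
\end{proof}

For $j=1,\dots,n$ write $x_0=R_j\cosh\zeta_j$ and $x_j=R_j\sinh\zeta_j$, so that
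$R_j\geq1$. Let $Z_j$ be the Killing field which increases $\zeta_j$ at unit rate
and preserves $t$ and the $x_i$ with $i\neq0,j$. Then $|Z_j|=R_j$.

Let $(Z,\xi)$ be one of the pairs $(Z_j,\zeta_j)$ or $(\partial_t,t)$. The level
sets of $\xi$ are totally geodesic and orthogonal to $Z$. We call them
\emph{mirrors}. The reflection $\mathcal R_\lambda$ in $\{\xi=\lambda\}$ preserves
each flow line of $Z$ and changes $\xi$ into $2\lambda-\xi$.

\begin{definition}
A \emph{chord} for $Z$ is a pair $(p,q)$ of points of the abstract manifold $\Sigma$
such that either $p\neq q$ and their images lie on the same flow line, or $p=q$ and
$Z$ is tangent to $\Sigma$ at $p$. Its \emph{center} is $(\xi(p)+\xi(q))/2$.
\end{definition}

The chords form a closed subset of $\Sigma\times\Sigma$.

\begin{lemma}\label{L.chord}
If the supremum or the infimum $\lambda$ of the centers is attained, then
$\mathcal R_\lambda(\Sigma)=\Sigma$.
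\end{lemma}

\begin{proof}
Let $(p,q)$ realize the supremum, with $\xi(p)\geq\xi(q)$. The field $Z$ is
transversal to $\Sigma$ wherever $\xi>\lambda$.

Suppose that $Z$ is transversal at $p$, so that $p\neq q$. Near $p$ the hypersurface
is a graph $\xi=u$ over an open set of flow lines. By maximality, the sheet through
$q$ satisfies $\xi\leq2\lambda-u$, with equality at $q$. By the maximum principle it
coincides with the reflection of the sheet through $p$.

Suppose now that $Z$ is tangent at $p$. Then $\xi(p)=\lambda$. Choose coordinates
$(z,w)$ on the mirror, extended to be constant on flow lines, in which the sheet
through $p$ is a graph $w=u(\xi,z)$. For $\xi>\lambda$ the derivative
$\partial_\xi u$ does not vanish, and we may assume that it is positive. If $s>0$
and $|\mu-\lambda|<s$, then $u(\mu,z)\neq u(\lambda+s,z)$ by maximality. Hence
$u(\lambda-s,z)\leq u(\lambda+s,z)$. Both sides solve the same elliptic equation for
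$s\geq0$. They agree for $s=0$ and have the same gradient at $p$. By the Hopf lemma
they coincide.

In both cases analyticity gives $\mathcal R_\lambda(\Sigma)=\Sigma$.
\end{proof}

\begin{coro}\label{C.chord}
Assume that $\bigcup\Pi_i$ is invariant under $x_j\mapsto-x_j$ and that $\zeta_j$ is
bounded on it. Assume also that the centers tend to zero along every divergent
sequence of chords for $Z_j$. Then all these chords have center zero. If there is at
least one, $\Sigma$ is invariant under $x_j\mapsto-x_j$.
\end{coro}

\begin{proof}
By Lemma \ref{L.hull}, $\zeta_j$ has the same supremum and infimum on $\Sigma$ as on
$\bigcup\Pi_i$. So $\{\zeta_j=0\}$ is the only mirror in which $\Sigma$ can be
symmetric. A positive supremum or a negative infimum of the centers would be
attained, contradicting Lemma \ref{L.chord}. The last statement follows from the
same lemma.
\end{proof}

If $\zeta_j$ is bounded at both endpoints of a divergent sequence of chords, then
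the flow lines diverge, and so do both endpoints. The next lemma describes the case
where they lie on the same end.

\begin{lemma}\label{L.div}
Let the end $E$ be asymptotic to the hyperplane defined by $\ell$. Write
$\ell=R_j\,a(\zeta_j)+b$, where $a$ is a linear combination of $\cosh$ and $\sinh$,
and $b$ is a linear combination of the $x_i$, $i\neq0,j$. Let $(p_k,q_k)$ be chords
for $Z_j$ which diverge in $E$, with $\zeta_j(p_k)\to\sigma$ and
$\zeta_j(q_k)\to\sigma'$ finite. Then $a(\sigma)=a(\sigma')$, and if
$\sigma=\sigma'$ then $a'(\sigma)=0$.
\end{lemma}

\begin{proof}
The first claim holds because $\ell(p_k)-\ell(q_k)\to0$ and $R_j\geq1$. Suppose that
$\sigma=\sigma'$ and $a'(\sigma)\neq0$. Then $\ell$ is monotone on the flow segment
from $p_k$ to $q_k$, so it tends to zero uniformly there. The end is the zero set of
$F=\ell-\sinh(v\circ\pi)$, where $\pi$ is the projection to the hyperplane. On the
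segment, $Z_jF=R_j(a'(\sigma)+o(1))\neq0$. So $(p_k,q_k)$ is not a chord for large
$k$.
\end{proof}

\section{Complete minimal hypersurfaces in $\hn\times\R$ with two ends}\label{S.rigid}

In this section $\Sigma$ is as in part (1) of the Main Theorem. Its ends $E_\pm$ are
asymptotic to $P_\pm=\Pi_\pm\times\R$, with defining functions $\ell_\pm$. We have
$\Pi_+\neq\Pi_-$. Otherwise Lemma \ref{L.hull} would give $\Sigma=P_+$, which has
only one end.

\begin{prop}\label{P.tangent}
The hyperplanes $\Pi_\pm$ cannot be disjoint and at distance zero.
\end{prop}

\begin{proof}
In that case we may take $\ell_\pm=x_0-x_n\mp x_1=R_ne^{-\zeta_n}\mp x_1$. We have
$x_n>0$ on $\Pi_\pm$, so $\zeta_n>0$ on $\Sigma$.

Consider a sequence of chords for $Z_n$ with bounded centers. Then $\zeta_n$ is
bounded at both endpoints. If the sequence diverges, the endpoints eventually lie on
different ends, by Lemma \ref{L.div}. But then $x_1=\pm R_ne^{-\zeta_n}+o(1)$ has
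opposite signs at the endpoints, while $x_1$ is constant on flow lines. So the
sequence does not diverge.

It follows that, if there is a chord, the infimum of the centers is attained and
$\Sigma$ is symmetric in a mirror. This is impossible, since $\zeta_n$ is bounded
below but not above on $\Sigma$. Hence there is no chord, and the map
$(x',t):\Sigma\to\R^n$ is a homeomorphism onto an open set.

Since $\Sigma$ is connected, it contains a point $p$ with $x_1(p)=0$. Let
$y_k\in P_+$ have $x_1=1/k$ and the same coordinates $x_2,\dots,x_{n-1},t$ as $p$.
The sequence $(y_k)$ diverges. So do the points $q_k\in E_+$ which lie over $y_k$,
and $(x',t)(q_k)\to(x',t)(p)$. This forces $q_k\to p$, a contradiction.
\end{proof}

\begin{prop}\label{P.cross}
The hyperplanes $\Pi_\pm$ do not intersect.
\end{prop}

\begin{proof}
Otherwise we may take $\ell_\pm=x_n\cos\alpha\mp x_1\sin\alpha$, with
$0<\alpha<\pi/2$. Then $\zeta_1$ and $\zeta_n$ are bounded on $\Pi_\pm$. By Lemma
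\ref{L.div}, a divergent sequence of chords $(p_k,q_k)$ for $Z_1$ eventually joins
the two ends. As $x_n(p_k)=x_n(q_k)$, we get $x_1(p_k)+x_1(q_k)\to0$, so the centers
tend to zero. The same holds for $Z_n$. By Corollary \ref{C.chord}, all chords for
$Z_1$ and $Z_n$ have center zero.

A double point of $\Sigma$ is a chord for both fields, so it lies in
$L=\{x_1=x_n=0\}$. At large heights the two ends cross transversally. Hence $\Sigma$
contains an open piece of $L$, and so all of $L$.

Let $p\in\Sigma$ with $x_1(p)=0$. The flow line of $Z_n$ through $p$ meets $L$. If
$x_n(p)\neq0$, this gives a chord with nonzero center. So $x_n(p)=0$. Exchanging the
roles, we see that $x_1$ and $x_n$ have the same zero set $S$ in $\Sigma$, namely
the preimage of $L$.

By \eqref{lap} and the strong maximum principle, both functions change sign near
each point of $S$. So $S$ locally separates $\Sigma$, and has dimension $n-1$. Being
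locally an analytic subset of $L$, it is locally an open subset of $L$. Thus $S$ is
a smooth hypersurface of $\Sigma$, across which both $x_1$ and $x_n$ change sign.
Since $\Sigma$ is connected, $x_1x_n$ has constant sign on $\Sigma\setminus S$. But
it takes positive values on $E_+$ and negative values on $E_-$.
\end{proof}

The rigidity part of the Main Theorem now takes the following form.

\begin{theo}\label{T.rigid}
Let $\Pi_\pm$ be at distance $d>0$. Then $\Sigma$ is a horizontal catenoid and
$d<d_n$.
\end{theo}

\noindent{\bf Notations.} We write $\zeta=\zeta_n$ and $\delta=d/2$. We denote by
$r$ the distance in $\hn$ to the \emph{axis} $\{x'=0\}$, so that $R_n=\cosh r$. The
metric of $\hn$ is
\[
dr^2+\sinh^2r\,g_{\mathbb S^{n-2}}+\cosh^2r\,d\zeta^2 .
\]
We normalize $\Pi_\pm=\{\zeta=\pm\delta\}$ and set $\Pi_0=\{\zeta=0\}$. Then
\[
\ell_\pm=x_0\sinh\delta\mp x_n\cosh\delta=\cosh r\,\sinh(\delta\mp\zeta).
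\]
The \emph{slab} is the set $\{|\zeta|<\delta\}$. By Lemma \ref{L.hull}, $\Sigma$
lies in the convex set
\begin{equation}\label{hull}
|\zeta|<\delta,\qquad |x'|\leq x_0/\cosh\delta .
\end{equation}
We fix $r_1=r_1(\delta)$ such that $r<r_1$ at all points of this set where
$\zeta=0$. We write $|\cdot|$ for the area, and $B_\varrho$ for a ball of radius
$\varrho$ in $\mathbb H^{n-1}$. The \emph{excess} of a hypersurface $S\subset\hn$
asymptotic to $\Pi_\pm$ is
\[
\Ex(S)=\lim_{\varrho\to\infty}\big(|S\cap\{r\leq\varrho\}|-2|B_\varrho|\big).
\]

\begin{lemma}\label{L.hor}
For $j=1,\dots,n$, all chords for $Z_j$ have center zero. The hypersurface $\Sigma$
is embedded, and invariant under $O(n-1)$ and under $\zeta\mapsto-\zeta$.
\end{lemma}

\begin{proof}
By \eqref{hull} every $\zeta_j$ is bounded on $\Sigma$. For $Z_n$, Lemma \ref{L.div}
shows that divergent chords join the two ends. On $E_\pm$ we have
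$\zeta\to\pm\delta$, so the centers tend to zero.

For $Z_j$ with $j<n$, divergent chords do not join the two ends, because $x_n$ is
constant on flow lines and $\pm x_n\geq\sinh\delta-o(1)$ on $E_\pm$. Lemma
\ref{L.div} applies with $a=\sinh\delta\cdot\cosh$ and gives $\sigma'=-\sigma$.

In both cases chords exist: a flow line which crosses $P_+\cup P_-$ twice also
crosses $\Sigma$ twice, once it is translated to a large height. So Corollary
\ref{C.chord} applies. The coordinates $x'$ can be rotated, and reflections generate
$O(n-1)$. This gives the symmetries.

A double point is a chord for every $Z_j$, so it lies on the line $\{o\}\times\R$.
By the maximum principle, two sheets which meet do so in a set of dimension at least
$n-1$. So a double point can exist only if $n=2$ and $\Sigma$ contains a segment of
this line. Then $\Sigma$ contains the whole line, which is impossible at large
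heights.
\end{proof}

\begin{lemma}\label{L.ver}
After a vertical translation, $\Sigma$ is invariant under $t\mapsto-t$ and all
chords for $\partial_t$ have center zero.
\end{lemma}

\begin{proof}
Choose in each of $P_\pm$ a cylinder $Q=B\times[-T,T]$, with $B$ a closed ball, so
large that the end is the graph of a $C^2$-small function $v(y,t)$ over the
complement of the interior of $Q$. Here $v>0$, by \eqref{hull}. The difference of
two $C^2$-small solutions of the minimal graph equation over $P_\pm$ satisfies a
linear elliptic equation close to $\Delta w-(n-1)w=0$. We may assume that its
coefficient of order zero is at most $-1/2$.

Let $\Sigma_Q$ be the compact set obtained by removing from $\Sigma$ the graphs over
$P_\pm\setminus Q$. The chords with an endpoint in $\Sigma_Q$ form a compact set,
because $\Sigma_Q$ is at positive distance from $P_\pm$. This set is nonempty if $T$
is large, because $v$ has a maximum on each vertical line over $\partial B$. Let
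$\lambda$ be the largest center of such a chord. Changing $t$ into $-t$ if
necessary, we assume that $\lambda\geq0$.

\smallskip
\noindent{\bf Claim.} {\em No chord has center $\mu>\lambda$.}
\smallskip

Both endpoints of such a chord lie outside $\Sigma_Q$, and therefore on the same
end. For this end set
\[
\mathcal D=\{(y,t)\mid t>\mu,\ (y,2\mu-t)\notin Q\},\qquad
w(y,t)=v(y,2\mu-t)-v(y,t).
\]
If $(y,t)\in\overline{\mathcal D}$, then $t\geq|2\mu-t|$. So the ray
$\{y\}\times[t,\infty)$ avoids the interior of $Q$, and $w$ is well defined. It
vanishes for $t=\mu$ and at infinity.

At any other boundary point of $\mathcal D$ we have $(y,2\mu-t)\in\partial Q$.
Suppose that $w\leq0$ there. Since $v>0$ and $v(y,s)\to0$ as $s\to\infty$, there is
$s\geq t$ with $v(y,s)=v(y,2\mu-t)$. This is a chord with an endpoint in $\Sigma_Q$
and center at least $\mu$, which is impossible. So $w\geq0$ on $\partial\mathcal D$,
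and hence on $\mathcal D$.

A chord with center $\mu$ gives either a zero of $w$ in $\mathcal D$, or a point of
$\{t=\mu\}$ outside $Q$ where $\partial_tw=0$. By the strong maximum principle or
the Hopf lemma, $w$ vanishes on an open set. Then $\mathcal R_\mu(\Sigma)=\Sigma$.
Reflecting a point of $\Sigma_Q$ gives a chord with center $\mu>\lambda$ and an
endpoint in $\Sigma_Q$. This contradiction proves the Claim.

\smallskip
By Lemma \ref{L.chord}, $\Sigma$ is symmetric in $\{t=\lambda\}$. By this symmetry,
no chord has center less than $\lambda$.
\end{proof}

Thus each flow line of $Z_1,\dots,Z_n,\partial_t$ meets $\Sigma$ in at most two
points, which are mirror images. The intersection is transversal off the mirror.
Being embedded and symmetric, $\Sigma$ meets each of these mirrors orthogonally.

\begin{lemma}\label{L.top}
The set $\Sigma\cap\{\zeta=0\}$ is a sphere which bounds a ball
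$K\subset\Pi_0\times\R$, and $\Sigma\cap\{\zeta>0\}$ is a graph $\zeta=f$ over the
complement of $K$. In particular $\Sigma$ is diffeomorphic to
$\mathbb S^{n-1}\times\R$.
\end{lemma}

\begin{proof}
The set $\Gamma=\Sigma\cap\{\zeta=0\}$ is a smooth hypersurface of $\Pi_0\times\R$.
It is compact, and it is nonempty because $\Sigma$ is connected. At a critical point
of $t|_\Gamma$ the fields $Z_1,\dots,Z_{n-1}$ are tangent to $\Sigma$. So such a
point lies on $\{o\}\times\R$, and there are at most two of them. Hence $\Gamma$ is
connected. It is obtained by rotating an arc with endpoints on $\{o\}\times\R$, and
it bounds a ball $K$.

The graph $\Sigma\cap\{\zeta>0\}$ projects onto an open set which is disjoint from
$\Gamma$, has its boundary in $\Gamma$, and contains a neighborhood of infinity.
This set does not contain the interior of $K$, since $x_n$ has no positive maximum
on $\Sigma$. So it is the complement of $K$.
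\end{proof}

\begin{lemma}\label{L.flux}
The middle section $S=\Sigma\cap\{t=0\}$ satisfies $\Ex(S)=0$.
\end{lemma}

\begin{proof}
Let $\Sigma_s=\Sigma\cap\{t=s\}$ and
\[
H_\varrho(s)=\int_{\Sigma_s\cap\{r\leq\varrho\}}|\nabla t|-2|B_\varrho| .
\]
By Lemma \ref{L.hull}, the angle between $N$ and the direction of $Z_n$ is
$O(e^{-(n-1)r})$, uniformly in $t$. So for large $r$ the density of
$|\nabla t|$ on $\Sigma_s$, with respect to the area of $\Pi_0$, is
$1+O(e^{-2(n-1)r})$. Since $|\partial B_r|=O(e^{(n-2)r})$, the functions $H_\varrho$
converge uniformly to a function $H$ as $\varrho\to\infty$.

On $\Sigma$ we have
$\langle\nabla t,\nabla r\rangle=-\nu\langle N,\partial_r\rangle=O(e^{-2(n-1)r})$.
As $t$ is harmonic, the divergence theorem gives
$H_\varrho(s)-H_\varrho(0)=O(|s|e^{-n\varrho})$. So $H$ is constant. For fixed
$\varrho$ we have $H_\varrho(s)\to0$ as $s\to\infty$, whence $H=0$. Finally
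$|\nabla t|=1$ on $S$, so $\Ex(S)=H(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.rigid}]
Lemmas \ref{L.hor}, \ref{L.ver} and \ref{L.top} show that $\Sigma$ is a horizontal
catenoid. Its middle section $S$ is generated by the arc $\zeta=\pm f(r,0)$,
$r\geq a$, where $a>0$ is the radius of $K\cap\{t=0\}$. Let $c=\Phi(a)$. By Lemma
\ref{L.flux} and Lemma \ref{L.cal} of the Appendix,
\[
\delta\leq g(c)/c\leq d_n/2 .
\]
If $d=d_n$, then equality holds in Lemma \ref{L.cal}, and $S$ is a catenoid of
$\hn$. The minimal hypersurfaces $\Sigma$ and $S\times\R$ are then tangent along
$S$. By uniqueness in the analytic Cauchy problem they coincide, which is absurd. So
$d<d_n$.
\end{proof}

\begin{prop}\label{P.unique}
For $n=2$, two horizontal catenoids with the same asymptotic planes differ by a
vertical translation.
\end{prop}

\begin{proof}
Let $\Sigma\neq\Sigma'$ both be symmetric in $\{t=0\}$. We use primes for the
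objects attached to $\Sigma'$. Let $(y,t)$ be coordinates on $\Pi_0\times\R$, where
$y$ is the signed distance to $o$, and extend $f$ by zero on $K$. The function $f$
is even in $y$ and in $t$. The set $K$ is star-shaped about the origin, because it
meets each horizontal or vertical line in a symmetric interval. Let
$U=\{|\zeta|<f\}$, and let $W$ be the other component of the complement of $\Sigma$.

Over the slab of $\hd$ we have $W=\{|t|<u\}$ for a continuous function $u\geq0$.
Where $u>0$, the field $X=\nabla u/\sqrt{1+|\nabla u|^2}$ is divergence free. As
$\zeta\to\pm\delta$ with $r$ bounded, $u$ and $u'$ tend to infinity and
$X-X'\to0$. By Lemma \ref{L.hull}, the length of $\{u>0\}\cap\{r=\varrho\}$ tends to
zero as $\varrho\to\infty$. So, if $\varphi$ is bounded, the divergence theorem for
$\varphi\,(X-X')$ has no boundary terms along $\Pi_\pm$ or at infinity.

\smallskip
\noindent{\bf Claim 1.} {\em The sets $W\cap U'$ and $W'\cap U$ are both nonempty.}
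\smallskip

Suppose, for instance, that $u'\leq u$. Along the boundary of $\{u'>0\}$ in the
slab, $X'$ is the inner unit normal. Integrating $\dv(X-X')$ over $\{u'>0\}$, we
find that $1-\langle X,X'\rangle$ has zero integral along this boundary. So $|X|=1$
there, which means that $u=0$. Then $\Sigma$ and $\Sigma'$ are tangent along
$\Sigma'\cap\{t=0\}$, and they coincide. This proves Claim 1.

\smallskip
\noindent{\bf Claim 2.} {\em Each component $\Omega$ of $W\cap U'$ or of $W'\cap U$
meets each of the three mirrors $\{x_1=0\}$, $\{\zeta=0\}$, $\{t=0\}$.}
\smallskip

Suppose that a component $\Omega$ of $W\cap U'$ lies in $\{\xi>0\}$, where $\xi$ is
$\zeta_1$, $\zeta$ or $t$. Then $\Omega=\{u_1<\xi<u_2\}$ over a connected open set
$G$ of flow lines, where $u_1,u_2$ describe the two surfaces. We have $u_1>0$ on
$G$. Indeed, both surfaces are orthogonal to the mirror, so $\Omega$ would otherwise
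meet it. Hence $u_1$ and $u_2$ are smooth solutions of the same equation, and this
equation is invariant under the addition of constants.

If $\xi$ is $\zeta_1$ or $\zeta$, then $u_2-u_1$ vanishes on $\partial G$. It tends
to zero at infinity, since both graphs approach the same plane. This contradicts the
maximum principle.

If $\xi=t$, then $u_1=u'$ and $u_2=u$. The set $\partial G$ meets the slab, and
$u=u'$ there. For $\varepsilon>0$ let $\varphi=\min\{(u-u'-\varepsilon)^+,1\}$. The
divergence theorem gives $\int_G\langle\nabla\varphi,X-X'\rangle=0$. The integrand
is positive wherever $\nabla\varphi\neq0$. So $\varphi$ is constant on $G$, and
hence zero. Letting $\varepsilon\to0$ we obtain $u\leq u'$ on $G$, a contradiction.
This proves Claim 2.

\smallskip
Project one component of each of the two sets to the $(y,t)$-plane, and fold the
projections into the quadrant $\{y,t\geq0\}$. We obtain connected relatively open
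sets $G_1\subset\{f<f'\}$ and $G_2\subset\{f'<f\}$. Neither contains the origin. By
Claim 2, each contains an arc joining the two half-axes, $G_1$ meets $K$, and $G_2$
meets $K'$. The two arcs are disjoint. So one of them, say the one in $G_1$,
separates the origin from the other, and hence from $G_2$. However, the segment from
the origin to a point of $G_2\cap K'$ lies in $K'$. There $f'=0$, so the segment
avoids $G_1$. This is a contradiction.
\end{proof}

\section{Existence of horizontal catenoids}\label{S.exist}

The Main Theorem follows from Section \ref{S.rigid}, from the known examples for
$n=2$, and from the next result.

\begin{theo}\label{T.exist}
Let $n\geq3$ and $0<d<d_n$. There is a complete connected embedded minimal
hypersurface in $\hn\times\R$ with two ends, asymptotic to $P_+$ and $P_-$.
\end{theo}

We keep the notations of Section \ref{S.rigid}. Besides Allard's regularity theorem
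\cite{Si}, we use the following results.

\smallskip
(A) \emph{Min-max with boundary} \cite{DR}. Let $D$ be a compact $(n+1)$-manifold
with strictly convex boundary, and let $\gamma\subset\partial D$ be a closed
oriented hypersurface of $\partial D$. Consider a homotopy class, with fixed
endpoints, of paths of oriented hypersurfaces with boundary $\gamma$. Each
hypersurface is smooth outside a finite set, the path is smooth away from these
sets, and the area is continuous. Suppose that the infimum $m$, over the class, of
the maximal area exceeds the areas of both endpoints. Then $m$ is the mass of an
embedded minimal hypersurface with boundary $\gamma$. It is smooth near
$\partial D$, its singular set has dimension at most $n-7$, and its components with
boundary have multiplicity one. By construction it is stable in a punctured
neighborhood of each interior point \cite{DR,DT}. Its tangent cones therefore have
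multiplicity one and a singular set of dimension at most $n-7$ \cite{SS,Il}. In
particular it is \emph{tame} in the sense of \cite{HHW}.

\smallskip
(B) \emph{Maximum principles}. If the support of a stationary varifold touches a
smooth minimal hypersurface from one side, it contains that hypersurface locally
\cite{SW}. Let $M_1,M_2$ be tame stationary varifolds through a point $p$ of a
mirror, and suppose that they are disjoint on one open side of the mirror. If the
mirror is not the tangent cone of either at $p$, then both are smooth at $p$, with
distinct tangent spaces. This is \cite[Theorem 3.1]{HHW}; see the last section of
that paper for the Riemannian setting. For $n\leq6$ the classical statements
suffice.

\smallskip
(C) \emph{Compactness} \cite{SS}. Embedded stable minimal hypersurfaces with locally
bounded area subconverge to a minimal hypersurface with multiplicity, whose singular
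set has dimension at most $n-7$. A point at which the limit has a planar tangent
cone is regular, and the convergence is smooth near regular points.

\smallskip
Let $D_k$ be the closed ball of radius $k$ centered at $(o,0)$. It is strictly
convex. Set $A_k=(P_+\cup P_-)\cap D_k$ and $\gamma_k=\partial A_k$.

\begin{lemma}\label{L.mp}
For large $k$ there is a minimal hypersurface $\Sigma_k$ as in {\rm(A)}, of
multiplicity one, with boundary $\gamma_k$ and $|\Sigma_k|>|A_k|$. Its interior lies
in the convex set \eqref{hull}.
\end{lemma}

\begin{proof}
Let $W_0=\{|\zeta|\geq\delta\}$. By Corollary \ref{C.neg}, there is a hypersurface
$S\subset\hn$ with $\Ex(S)<0$ which coincides with $\Pi_+\cup\Pi_-$ outside a
compact set. It bounds a region $V\supset\{|\zeta|\geq\delta\}$. Round off the
boundary of $W_0\cup(V\times[-L,L])$. The result is a compact modification of
$P_+\cup P_-$ which changes the area by at most $2L\,\Ex(S)+C$. Fix $L$ so that this
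is negative. For large $k$ we obtain a smooth hypersurface $\Gamma_1\subset D_k$,
equal to $A_k$ near $\partial D_k$, with $|\Gamma_1|<|A_k|$. The zero sets of a
generic path of defining functions, fixed near $\partial D_k$, form a path from
$A_k$ to $\Gamma_1$ as in (A).

We check that $m>|A_k|$. This is a standard consequence of strict stability (compare
\cite{Wh}), and we include the argument. A member $\Gamma$ of a path bounds,
together with $(P_+\cup P_-)\setminus D_k$, a set $W$ which agrees with $W_0$
outside $D_k$. The volume of $W\triangle W_0$ varies continuously along the path.
Let $s$ be the signed distance to $P_+\cup P_-$, positive in the slab, and let
$X=-(1-s^2/4)\nabla s$. If $s_0$ is small, then $s\dv X\leq-s^2/4$ for
$|s|\leq s_0$. Extend $X$ to a slightly larger ball than $D_k$, so that
$|X|\leq1-c$ in the rest $G$ of this ball, with $c>0$. If $N$ is the inner normal of
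$W$, the divergence theorem gives
\[
|\Gamma|-|A_k|=\int_\Gamma(1-\langle X,N\rangle)
-\int_{W\setminus W_0}\dv X+\int_{W_0\setminus W}\dv X .
\]
Let $\vol(W\triangle W_0)=\varepsilon$ be small. By the relative isoperimetric
inequality,
$\vol((W\triangle W_0)\cap G)\leq C\varepsilon^{1/(n+1)}|\Gamma\cap G|$. Hence
\[
|\Gamma|-|A_k|\geq\vol\big((W\triangle W_0)\cap G\big)
+\frac14\int_{(W\triangle W_0)\setminus G}|s| ,
\]
which is bounded below by a positive number depending only on $\varepsilon$ and $k$.
Every path contains such a member, so $m>|A_k|$.

Thus (A) applies. By \eqref{lap} there is no closed component, and $\Sigma_k$ lies
in the closure of the set \eqref{hull}. If $\Sigma_k$ touched $P_+$ at an interior
point, it would contain the disk $P_+\cap D_k$, by (B). The rest would have its
boundary in $P_-$, and so would lie in $P_-$. This contradicts $|\Sigma_k|>|A_k|$.
The same holds for $P_-$.
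\end{proof}

We define chords of $\Sigma_k$ as before, and we also count $(p,p)$ as a chord when
$p$ is singular. The chords form a compact set.

\begin{lemma}\label{L.symk}
All chords of $\Sigma_k$ for $Z_1,\dots,Z_{n-1},\partial_t$ have center zero, and
$\Sigma_k$ is invariant under $O(n-1)$ and under $t\mapsto-t$.
\end{lemma}

\begin{proof}
We first consider chords with an endpoint $q\in\gamma_k$, say in $P_+$. Let $\psi$
be the distance to $(o,0)$ and $\eta$ the inner conormal at $q$. Then
$\eta\psi\leq0$, and $\eta\ell_+>0$ by the Hopf lemma. Both $\psi$ and $\ell_+$ are
constant on $\gamma_k\cap P_+$.

Along a flow line of $Z_j$, $j<n$, the functions $\ell_+$ and $\psi$ are even in
$\zeta_j$, with positive derivative for $\zeta_j>0$. So the flow line through $q$
meets $D_k\cap\{\ell_+\geq0\}$ only at $q$ and its mirror image. If
$\zeta_j(q)\neq0$, then $(Z_j\ell_+)(Z_j\psi)>0$ at $q$, whereas this product is
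nonpositive for tangent vectors. So $Z_j$ is not tangent at $q$.

The vertical line through $q$ lies in $P_+$, so it meets $\Sigma_k$ only at $q$ and
its mirror image. If $\partial_t$ is tangent at $q$, then $\partial_t\ell_+=0$ shows
that it is tangent to $\gamma_k$, so $t(q)=0$. Thus all chords with an endpoint on
$\gamma_k$ have center zero.

Now suppose that the largest center $\lambda$ for one of the pairs $(Z,\xi)$ is
positive. Then $\Sigma^+=\Sigma_k\cap\{\xi>\lambda\}$ is a smooth graph. Consider
the set of points $p\in\Sigma^+$ with $\mathcal R_\lambda(p)\in\Sigma_k$. It is
closed in $\Sigma^+$ and does not meet $\gamma_k$. It is open by (B), because
$\Sigma_k$ lies locally on one side of $\mathcal R_\lambda(\Sigma^+)$. By
\eqref{lap}, applied to $t$ or to the defining function of the mirror, every
component of $\Sigma^+$ meets $\gamma_k$. So this set is empty.

Hence the chord with center $\lambda$ is of the form $(p,p)$, with $p$ an interior
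point on the mirror. Moreover $\Sigma_k$ and $\mathcal R_\lambda(\Sigma_k)$ are
disjoint in $\{\xi<\lambda\}$. By (B), $p$ is regular, and $T_p\Sigma_k$ either is
tangent to the mirror or is not invariant under $\mathcal R_\lambda$. In both cases
$Z$ is transversal at $p$, a contradiction. Negative centers are excluded in the
same way.

Finally $\Sigma_k\cup A_k$ is a cycle modulo $2$, and a generic flow line meets
$A_k$ an even number of times. So such a line meets $\Sigma_k$ either not at all or
in a symmetric pair of points. As the coordinates $x'$ can be rotated, this gives
the symmetries.
\end{proof}

In particular the singular points lie in $\{r=0,\ t=0\}$. For $s\neq0$ set
\[
H_k(s)=\int_{\Sigma_k\cap\{t=s\}}|\nabla t|-|A_k\cap\{t=s\}| .
\]
The constants in the next two lemmas depend only on $n$ and $d$.

\begin{lemma}\label{L.neck}
We have $H_k\leq0$. There is $a_0>0$ such that $\Sigma_k$ does not meet
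$\{r<a_0,\ t=0\}$. In particular $\Sigma_k$ is smooth.
\end{lemma}

\begin{proof}
Let $\eta$ and $\eta_0$ be the outer conormals of $\Sigma_k$ and $A_k$. Then
$\eta=(\cos\theta)\,\eta_0+(\sin\theta)\,N_0$, where the normal $N_0$ of $A_k$ is
horizontal. Also $\langle\partial_t,\eta_0\rangle\geq0$ where $t\geq0$. Since $t$ is
harmonic on both hypersurfaces, for $s>0$ we have
\[
H_k(s)=\int_{\gamma_k\cap\{t\geq s\}}(\cos\theta-1)\langle\partial_t,\eta_0\rangle\leq0 .
\]
The function $H_k$ is even. Off the axis, $\Sigma_k$ meets $\{t=0\}$ orthogonally in
a smooth invariant hypersurface $S$. Letting $s\to0$ and using Fatou's lemma, we get
$|S|\leq2|B_\varrho|$, where $\varrho$ is the value of $r$ on
$\gamma_k\cap\{t=0\}$.

Consider the arcs of the profile of $S$ which start from the points
$(r,\zeta)=(\varrho,\pm\delta)$. Suppose that they tend to the axis. Then each
generates an area at least $|B_\varrho|$, with equality only if $\zeta$ is constant
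along it. This contradicts Lemma \ref{L.mp}. So a single arc joins the two points.
Let $a>0$ be the minimum of $r$ on it, and let $c=\Phi(a)$. Lemma \ref{L.cal} gives
$g(c)/c\geq\delta$. Since $g(c)/c\to0$ as $c\to0$, by Lemma \ref{L.cat}, we obtain
$a\geq a_0>0$.

On this arc, $x_n$ takes all the values that it takes on $\Sigma_k\cap\{t=0\}$. A
point of $\Sigma_k$ with $t=0$ and $r<a$ would therefore give, after a rotation, a
chord for $Z_1$ with nonzero center. So there is no such point.
\end{proof}

For an interval $J$ set
\[
\Ex_k(J)=|\Sigma_k\cap\{t\in J\}|-|A_k\cap\{t\in J\}| .
\]
Let $W_k$ be the region enclosed by $\Sigma_k\cup A_k$, and let the normal $N$ of
$\Sigma_k$ point into it. Where $\zeta\neq0$, set
$Y=\operatorname{sign}(\zeta)\,Z_n/|Z_n|$.

\begin{lemma}\label{L.est}
On $\Sigma_k$ we have $\delta-|\zeta|\leq Ce^{-nr}$. Moreover
\begin{equation}\label{sum}
\int_{\Sigma_k}\nu^2\leq C,\qquad \sum_{i\in\Z}\big|\Ex_k([i,i+1])\big|\leq C .
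\end{equation}
If $J$ has length at most $4$ and $\varrho\geq r_1$, then
\begin{equation}\label{area}
|\Sigma_k\cap\{r\leq\varrho,\ t\in J\}|\leq2|J|\,|B_\varrho|+C .
\end{equation}
If $J$ has length at most $2$ and $\varrho$ is large, then
\begin{equation}\label{tail}
0\leq|\Sigma_k\cap\{r>\varrho,\ t\in J\}|-|A_k\cap\{r>\varrho,\ t\in J\}|
\leq Ce^{-n\varrho}.
\end{equation}
\end{lemma}

\begin{proof}
The boundary of $\Sigma_k\cap\{r\geq r_1,\ \zeta>0\}$ lies in $\{r=r_1\}\cup P_+$.
As in Lemma \ref{L.hull}, we get $\ell_+\leq Cx_0^{1-n}$ on this set. The same holds
for $\ell_-$ where $\zeta<0$, and the first estimate follows.

So $\Sigma_k$ projects into the subset $\{0\leq\delta-|\zeta|\leq Ce^{-nr}\}$ of
$\hn$. This set has finite volume, because the volume element is $O(e^{(n-1)r})$.
The projection is at most two-to-one, and its Jacobian is $|\nu|$. Hence
$\int\nu^2\leq\int|\nu|\leq C$. Since $\nu^2+|\nabla t|^2=1$, the coarea formula
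gives
\[
\Ex_k(J)=\int_{\Sigma_k\cap\{t\in J\}}\nu^2+\int_JH_k .
\]
Now $H_k\leq0$, while $\Ex_k(\R)>0$ by Lemma \ref{L.mp}. So
$\int|H_k|\leq\int\nu^2$, and \eqref{sum} follows.

The field $Y$ is divergence free and tangent to the level sets of $r$ and $t$. For
$\varrho\geq r_1$ the region $W_k\cap\{r>\varrho\}$ avoids $\{\zeta=0\}$. By the
divergence theorem, the difference in \eqref{tail} equals
\[
\int_{\Sigma_k\cap\{r>\varrho,\ t\in J\}}(1-\langle Y,N\rangle)\geq0 .
\]
Together with $\Ex_k(J)\leq C$, this gives \eqref{area}.

It remains to bound this integral from above. By symmetry, consider a point of
$\Sigma_k$ where $x'=(\sinh r,0,\dots,0)$. Beyond this point the flow line of $Z_1$
stays in the slab and does not meet $\Sigma_k$ again. So it lies outside $W_k$, and
$\langle Z_1,N\rangle<0$. On the other hand
\[
\frac{\langle Z_1,Y\rangle}{|Z_1|}
=-\frac{|\sinh\zeta|\sinh r}{\sqrt{1+\cosh^2r\sinh^2\zeta}},
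\]
which tends to $-1$ as $r\to\infty$, by the first estimate. So for large $r$ we have
$\langle Y,N\rangle\geq-1/2$, and then $1-\langle Y,N\rangle\leq2|Y^\top|^2$.

Where $\zeta>0$, the ambient gradient of $\ell_+$ is
$-\cosh(\delta-\zeta)\,Y+\ell_+\tanh r\,\partial_r$. Hence
$|Y^\top|\leq|\nabla\ell_+|+\ell_+$. The function $\ell_+$ is nonnegative and
subharmonic, and it vanishes on $\gamma_k\cap P_+$. Therefore
\[
\int\varphi^2|\nabla\ell_+|^2\leq4\int\ell_+^2|\nabla\varphi|^2
\]
on $\Sigma_k\cap\{\zeta>0\}$, for every cutoff function $\varphi(r,t)$ supported in
$\{r>r_1\}$. Take $\varphi=1$ on $\{r\geq\varrho,\ t\in J\}$, with bounded gradient
and with support in the $1$-neighborhood of this set. By \eqref{area} and the decay
of $\ell_+$, the integral of $\ell_+^2$ over the support is at most
$C\sum_{i\geq\varrho-2}e^{-2(n-1)i}e^{(n-2)i}\leq Ce^{-n\varrho}$. The part where
$\zeta<0$ is treated in the same way.
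\end{proof}

\begin{proof}[Proof of Theorem \ref{T.exist}]
We pass to the limit as $k\to\infty$.

\smallskip
\noindent{\bf Claim 1.} {\em A subsequence of $(\Sigma_k)$ converges smoothly to an
embedded minimal hypersurface $\Sigma$ which does not meet $\{r<a_0,\ t=0\}$.}
\smallskip

By Lemma \ref{L.symk}, $\langle Z_j,N\rangle$ does not vanish where $x_j\neq0$, for
$j<n$, and $\nu$ does not vanish where $t\neq0$. These are Jacobi fields, so
$\Sigma_k$ is stable in each of the corresponding half-spaces. By Lemma
\ref{L.neck}, $\Sigma_k\cap\{r<a_0\}$ is the disjoint union of an upper and a lower
part, and so it is stable too. By \eqref{area}, we can apply (C) near every point.
Let $\Sigma$ be the limit.

If the limit of the upper parts touched $\{r<a_0,\ t=0\}$, it would contain this
set, by (B). That is impossible, since the set leaves the slab. By symmetry,
$\Sigma$ avoids the set.

The singular set of $\Sigma$ is $O(n-1)$-invariant and has dimension at most $n-7$.
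The orbits in $\{r>0\}$ have dimension $n-2$. So a singular point has $r=0$ and
$t\neq0$. Let $\mathcal C$ be a tangent cone there. It is an $O(n-1)$-invariant
limit of rescalings of the $\Sigma_k$.

An $O(n-1)$-invariant minimal cone of codimension one in $\R^{n-1}\times\R$ is a
hyperplane, because its link consists of minimal parallels of the sphere. Hence
$\mathcal C$ has planar tangent cones away from its vertex, and by (C) its link is
smooth. The function $\nu$ does not vanish on the approximating hypersurfaces. So,
on each component of the link, $\nu$ either vanishes identically or has no zero. In
the first case $\mathcal C$ is a vertical cylinder over an invariant cone, and so it
is a hyperplane. In the second case we integrate $\Delta\nu+|A|^2\nu=0$ over the
link, where $A$ is the second fundamental form, and find $A=0$. Thus $\mathcal C$ is
planar, and $\Sigma$ is smooth. This proves Claim 1.

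\smallskip
By the first estimate of Lemma \ref{L.est}, the proof of \eqref{tail} and Allard's
theorem, for large $\varrho$ the set $\Sigma\cap\{r\geq\varrho\}$ consists of one
graph over each of $P_\pm$, with multiplicity one. The $C^1$ norms of these graphs
tend to zero as $\varrho\to\infty$, uniformly in $t$. Every component of $\Sigma$
reaches this region. Otherwise $x_0-\varepsilon t^2$ would have a maximum on it,
where \eqref{lap} would give $n-1\leq2\varepsilon$ for every $\varepsilon>0$. So the
convergence has multiplicity one everywhere.

\smallskip
\noindent{\bf Claim 2.} {\em The vertical translates of $\Sigma$ converge smoothly
to $P_+\cup P_-$ as the translation tends to $\pm\infty$.}
\smallskip

The arguments above apply to a divergent sequence of translates by integers. They
give a subsequence which converges smoothly with multiplicity one. By \eqref{sum} we
have $\int_\Sigma\nu^2<\infty$, so the limit is a cylinder $S\times\R$. Here $S$ is
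a complete invariant minimal hypersurface of $\hn$ with two ends, asymptotic to
$\Pi_\pm$. Hence $S$ is either $\Pi_+\cup\Pi_-$ or a catenoid, see the Appendix.

By \eqref{tail}, $\Ex_k([i,i+1])$ converges as $k\to\infty$ to
\[
e_i=\lim_{\varrho\to\infty}
\big(|\Sigma\cap\{r\leq\varrho,\ i\leq t\leq i+1\}|-2|B_\varrho|\big),
\]
and $\Ex(S)$ is a limit of a subsequence of $(e_i)$ with $|i|\to\infty$. By
\eqref{sum}, $\sum|e_i|<\infty$. So $\Ex(S)=0$. By Lemma \ref{L.cat}, a catenoid
with zero excess is asymptotic to hyperplanes at distance $d_n$. Since $d<d_n$, we
conclude that $S=\Pi_+\cup\Pi_-$. This proves Claim 2.

\smallskip
Thus $\Sigma$ has exactly two ends, asymptotic to $P_+$ and $P_-$. If it were
disconnected, each component would have one end, and Lemma \ref{L.hull} would give
$\Sigma=P_+\cup P_-$. This is excluded, because $\Sigma$ does not meet
$\{r=0,\ t=0\}$.
\end{proof}

\section{Appendix. Catenoids in $\hn$}

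Let $\omega=|\mathbb S^{n-2}|$, with $\omega=2$ if $n=2$. An arc in the
$(r,\zeta)$-plane generates an $O(n-1)$-invariant hypersurface of $\hn$ with area
element $\omega\,\Phi\,ds$, where $ds^2=dr^2/\cosh^2r+d\zeta^2$. Along the profile
of a minimal one, $\Phi\,d\zeta/ds$ is a constant $c$. For $c=0$ we get the
hyperplanes $\zeta=\mathrm{const}$. For $c>\Phi(0)$ we get the \emph{catenoid}
$\mathcal C_c$, whose neck is at $\Phi(r)=c$. If $n\geq3$, there is no other
complete connected invariant minimal hypersurface, up to translation along the axis.
Set
\[
h(c)=\int_{\{\Phi>c\}}\frac{c\,dr}{\cosh r\,\sqrt{\Phi^2-c^2}},\qquad
g(c)=\int_0^\infty\Big(\Phi-\sqrt{(\Phi^2-c^2)^+}\Big)\frac{dr}{\cosh r}.
\]
The catenoid $\mathcal C_c$ is asymptotic to the hyperplanes $\zeta=\pm h(c)$. By
Fubini's theorem $g(c)=\int_0^ch$, and \eqref{dn} reads $d_n=2\max g(c)/c$.

\begin{lemma}\label{L.cal}
Let $S$ be generated by an arc on which the minimum of $r$ is $a>0$, and let
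$c=\Phi(a)$.

{\rm(1)} If the arc joins $(\varrho,\delta)$ to $(\varrho,-\delta)$, then
$|S|-2|B_\varrho|\geq2\omega\,(c\delta-g(c))$.

{\rm(2)} If the arc joins $(\infty,\delta)$ to $(\infty,-\delta)$, then
$\Ex(S)\geq2\omega\,(c\delta-g(c))$, with equality if and only if
$S=\mathcal C_c$.
\end{lemma}

\begin{proof}
Along the arc, the Cauchy--Schwarz inequality gives
\[
\Phi\,ds\geq\sqrt{\Phi^2-c^2}\,\frac{|dr|}{\cosh r}+c\,|d\zeta| ,
\]
with equality exactly when $\Phi\,|d\zeta|/ds=c$. The arc covers $[a,\varrho]$ at
least twice, $|B_\varrho|=\omega\int_0^\varrho\Phi\,dr/\cosh r$, and the integrand
of $g$ is nonnegative. This gives (1). Letting $\varrho\to\infty$ gives (2), where
equality holds exactly when $\zeta$ is monotone and $\Phi\,|d\zeta|/ds=c$.
\end{proof}

In particular $\Ex(\mathcal C_c)=2\omega\,(c\,h(c)-g(c))$.

\begin{lemma}\label{L.cat}
Exactly one catenoid $\mathcal C_{c_n}$ has zero excess, and $2h(c_n)=d_n$. Moreover
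$g(c)/c\to0$ as $c\to0$.
\end{lemma}

\begin{proof}
We have $(ch-g)'=ch'$ and $(g/c)'=(ch-g)/c^2$.

Let $n\geq3$ and $m=n-2$. Regard
\[
\kappa=\frac{\Phi}{\Phi'\cosh r}=\frac{\sinh r}{m\cosh^2r+\sinh^2r}
\]
as a function of $\tau=\log\Phi\in\R$. Then
\[
h(e^\tau)=\int_0^\infty\kappa(\tau+u)\,\chi(u)\,du,\qquad
\chi(u)=(e^{2u}-1)^{-1/2}.
\]
The function $\kappa$ is bounded and tends to zero at $\pm\infty$. So $h(c)$ and its
mean $g(c)/c$ tend to zero as $c\to0$ and as $c\to\infty$. With $\sigma=\tanh^2r$ we
compute
\[
\frac{d\log\kappa}{d\tau}=\frac{m-(2m+1)\sigma}{(m+\sigma)^2}.
\]
The derivative of the right side in $\sigma$ is
$((2m+1)\sigma-m(2m+3))/(m+\sigma)^3$, which is negative. So $\kappa$ is strictly
log-concave. We now use the classical fact that convolution with such a function
preserves unimodality \cite{Ib}. Explicitly, an integration by parts gives
\[
\frac1{\kappa(\tau)}\frac d{d\tau}h(e^\tau)
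=\int_0^\infty\Big(\frac{\kappa(\tau+u)}{\kappa(\tau)}-1\Big)(-\chi'(u))\,du ,
\]
and the right side is strictly decreasing in $\tau$. So $h$ first increases and then
decreases. The same holds for $ch-g$, which starts from zero and therefore has at
most one positive zero. The function $g/c$ attains its maximum at some $c_n$. There
$c_nh(c_n)=g(c_n)$, and so $2h(c_n)=d_n$.

For $n=2$, the function $h$ increases on $(0,1)$ from $h(0)=0$, and
$h(c)=\operatorname{arcoth}c$ for $c>1$. Integration gives
$ch-g=-\frac12\log(c^2-1)$ for $c>1$. So $c_2=\sqrt2$ and
$d_2=2\log(1+\sqrt2)$.
\end{proof}

\begin{coro}\label{C.neg}
If $0<d<d_n$, there is a smooth hypersurface $S\subset\{|\zeta|\leq\delta\}$ which
coincides with $\Pi_+\cup\Pi_-$ outside a compact set and satisfies $\Ex(S)<0$.
\end{coro}

\begin{proof}
Apply the map $\zeta\mapsto(d/d_n)\,\zeta$ to $\mathcal C_{c_n}$. This strictly
decreases the area element, so the image has negative excess. Its ends are graphs
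$\zeta=\pm f(r)$, where $\delta-f$ and $f'$ are $O(e^{-nr})$. Cutting off $\delta-f$
in $\{\varrho\leq r\leq\varrho+1\}$ changes the excess by $O(e^{-n\varrho})$. It
suffices to take $\varrho$ large.
\end{proof}

\end{document}
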